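\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calP}{\mathcal P}\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}\newcommand{\calT}{\mathcal T}
\newcommand{\calK}{\mathcal K}\newcommand{\calL}{\mathcal L}
\newcommand{\bT}{\mathbf T}\newcommand{\pp}{\mathfrak p}
\newcommand{\ex}{\bm e}\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\den}{den}\DeclareMathOperator{\lcm}{lcm}

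\begin{document}
\title[Sharp constants for discrete Radon averages]{Sharp growth of the constants in seminorm inequalities for discrete Radon averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the jump inequality for discrete Radon averages on $\ell^p(\ZZ^d)$ with the supremum over the jump sizes inside the norm. For this inequality, and for the maximal, oscillation and variational inequalities, we determine the order of the best constant in the whole range $1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Maximal, jump, oscillation and variational inequalities are the quantitative forms of Bourgain's polynomial ergodic theorem \cite{B}. For discrete Radon averages all four are known for every $p\in(1,\infty)$, and S{\l}omian \cite{Sl} derived them from a single bootstrap argument. We strengthen the main theorem of \cite{Sl} in two ways. The jump inequality is proved for all jump sizes simultaneously, and each of the four inequalities is obtained with the optimal dependence on $p$.

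Let $\calP\colon\ZZ^k\to\ZZ^d$ be a polynomial mapping with integer coefficients and $\calP(0)=0$. Let $\Omega$ be an open convex subset of the unit ball of $\RR^k$ containing the origin. Put $\Omega_t:=t\Omega$ and
\[
M_t^\calP f(x):=\frac1{|\Omega_t\cap\ZZ^k|}\sum_{y\in\Omega_t\cap\ZZ^k}f(x-\calP(y)),\qquad x\in\ZZ^d,\ t>0.
\]
For a family $u=(u_t)$ and an increasing sequence $I=(I_1,\dots,I_{N+1})$, the \emph{oscillation} and the \emph{$r$-variation} are
\[
O^2_{I,N}(u):=\Big(\sum_{j=1}^N\sup_{I_j\le t<I_{j+1}}|u_t-u_{I_j}|^2\Big)^{1/2},\qquad
V^r(u):=\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J|u_{t_j}-u_{t_{j-1}}|^r\Big)^{1/r},
\]
and $V^\infty(u):=\sup_{s,t}|u_t-u_s|$. The \emph{jump counting function} $N_\lambda(u)$ is the supremum of those $J$ for which there are $t_0<\dots<t_J$ with $|u_{t_j}-u_{t_{j-1}}|\ge\lambda$ for all $j$. We write $p':=p/(p-1)$.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $k$, $\deg\calP$ and $\Omega$, such that for all $p\in(1,\infty)$, $r\in(2,\infty)$ and $f\in\ell^p(\ZZ^d)$,
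\begin{align}
\big\|\sup_{t>0}|M_t^\calP f|\big\|_p&\le Cp'\|f\|_p,\label{max}\\
\big\|\sup_{\lambda>0}\lambda N_\lambda(M_t^\calP f:t>0)^{1/2}\big\|_p&\le Cp'p^{1/2}\|f\|_p,\label{jump}\\
\sup_{N,I}\big\|O^2_{I,N}(M_t^\calP f:t>0)\big\|_p&\le Cp'p^{1/2}\|f\|_p,\label{osc}\\
\big\|V^r(M_t^\calP f:t>0)\big\|_p&\le C\Big(\frac r{r-2}\Big)^{1/r}p'p^{1/r}\|f\|_p.\label{var}
\end{align}
Conversely, if $\calP\ne0$, then there is $c=c(\calP,\Omega)>0$ such that for all $p$ and $r$ the best constants in these inequalities are at least $cp'$, $cp'p^{1/2}$, $cp'p^{1/2}$ and $cp'p^{1/r}$, respectively.
\end{theorem}

With unspecified dependence on $p$, inequalities \eqref{max}, \eqref{osc} and \eqref{var} are due to \cite{B,MT}, \cite{MSS} and \cite{MST2}, respectively. The jump inequality of \cite{MSZ3,Sl} has the supremum over $\lambda$ outside the norm. Unlike that version, the function estimated in \eqref{jump} dominates every $V^r$, $r>2$, pointwise up to a constant.

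By Calder\'on's principle \cite{Cal}, the upper bounds also hold for the ergodic averages $A_t^\calP$ of any measure preserving action of $\ZZ^d$. On a probability space, expanding the exponential gives
\begin{equation}\label{expint}
\int\exp\Big(c\sup_{\lambda>0}\lambda^2N_\lambda(A_t^\calP f:t>0)\Big)\le2\qquad\text{whenever }|f|\le1.
\end{equation}

\subsection{Historical background}
Variational and jump inequalities originate in martingale theory \cite{Lep,PX}. Bourgain \cite{B} brought them to ergodic theory, and they were extended to ordinary ergodic averages in \cite{JKRW} and to continuous Radon averages in \cite{JSW,MSZ2}. For ordinary ergodic averages, Ivanov \cite{Iv} and Kalikow and Weiss \cite{KW} proved that the probability of many fluctuations decays exponentially; compare \eqref{expint}.

The discrete results of \cite{MST2,MSZ3,MSS,Sl} rest on the Ionescu--Wainger multiplier theorem \cite{IW}, and so does the recent unified treatment in \cite{KMSZ}. Tao \cite{Tao} made the constants in that theorem explicit. With his version, Mousavi \cite{Mou} obtained the bound $\exp(Cp'\log p')$, $p\le2$, for the related maximal function along the squares of primes. We know of no published polynomial bound in $p$ and $p'$ for the seminorms above with general $\calP$.

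We do not use the Ionescu--Wainger theorem. Both ends of the range of $p$ reduce to a large deviation bound, at the level $e^{-p}$, for bounded functions. The difficult scales are $Cp\le\log t\le e^{Cp}$. If the bound fails there, it fails on a subset of density $e^{-O(p)}$ of some cube. We pass to a part of this set on which the major arc approximation hardly depends on its arithmetic variable. For $\log t\ge p^{1+c}$ it is enough to fix a residue class. Below that threshold too many primes are involved, so we approximate the set by a product density and encode that density by $O(p)$ bits. A union bound then reduces the problem to the continuous averages.

Several ideas are borrowed. The separation of real and arithmetic variables follows \cite{MSW,Tao}, the subexponential grid is from \cite{ZK}, and the comparison with a martingale follows \cite{JSW}. Lemma~\ref{count} uses the denominator orthogonality of \cite{IW}. Its application to sets with no density increment on progressions is close to the level $d$ inequality of Green and Sawhney \cite{GS}, which builds on \cite{KLM}. Lemma~\ref{select} resembles the dentability argument of Banach space theory and the decompositions into almost product measures of \cite{El}. Lemma~\ref{ustat} uses Maurey's empirical method. The martingale form of \eqref{jump}, in Lemma~\ref{mart}, has a short proof and may be known.

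\section{Preliminaries}
\subsection{Basic notation and lifting}
Let $\Gamma$ be the set of multi-indices $\gamma\in\NN_0^k$ with $0<|\gamma|\le\deg\calP$, and let $(y)^\Gamma:=(y^\gamma)_{\gamma\in\Gamma}$. The lifting procedure \cite[Lemma 2.2]{MST1} transfers our inequalities from $(y)^\Gamma$ to $\calP$ with the same constants. For the upper bounds we therefore take $\calP(y)=(y)^\Gamma$ and $d=|\Gamma|$, and write $M_t$ for $M_t^\calP$. We put $t^A\xi:=(t^{|\gamma|}\xi_\gamma)_\gamma$ and
\[
\calM_tg(y):=\frac1{|\Omega_t|}\int_{\Omega_t}g(y-(s)^\Gamma)\,ds,\qquad \kappa_p:=p'p^{1/2}.
\]
The constants $C,c,\delta>0$ and those implicit in $\lesssim$ depend only on $k$, $\deg\calP$ and $\Omega$, never on $p$. We decrease $\delta$ when necessary. The letter $\pp$ denotes a prime, $\omega(q)$ is the number of prime divisors of $q$, and $\ex(s):=e^{2\pi is}$.

\subsection{Properties of the seminorms}
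For a finite sequence $u=(u_0,\dots,u_J)$ in a Hilbert space, and indices $I_1\le I_2\le\cdots$, define
\[
W(u):=\sup_{N\ge1}\sup_{j_0<\dots<j_N}\frac1{\sqrt N}\sum_{i=1}^N|u_{j_i}-u_{j_{i-1}}|,\qquad
O_I(u):=\Big(\sum_i\diam\{u_j:I_i\le j\le I_{i+1}\}^2\Big)^{1/2}.
\]
We call these seminorms \emph{admissible} and denote any of them by $\calS$. They satisfy
\begin{equation}\label{v1}
\calS\le V^2\le(V^1V^\infty)^{1/2}.
\end{equation}
After a monotone change of the index, an admissible seminorm is bounded by another one. The $n$-th largest increment along any chain is at most $\min\{V^\infty,(2/n)^{1/2}W\}$. This gives the second of the inequalities
\begin{equation}\label{dom}
\sup_\lambda\lambda N_\lambda^{1/2}\le W,\qquad (V^r)^r\le\frac{2r}{r-2}W^2(V^\infty)^{r-2},
\end{equation}
and the first is immediate. With $L:=\lfloor\log_2J\rfloor+1$, the Rademacher--Menshov inequality \cite[Lemma 2.5]{MSZ2} reads
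\begin{equation}\label{RM}
V^2(u)\le\sqrt2\sum_{i=0}^{L-1}\Big(\sum_l|u_{(l+1)2^i}-u_{l2^i}|^2\Big)^{1/2}
\le\Big(2L\sum_{i,l}|u_{(l+1)2^i}-u_{l2^i}|^2\Big)^{1/2}=:|u|_{\rm RM}.
\end{equation}

\subsection{Tail bounds and martingales}
\begin{lemma}\label{extra}
Let $\vartheta\in\{1/2,1\}$, and let $T$ be a sublinear operator of weak type $(2,2)$ acting on vector-valued functions. Suppose that
\begin{equation}\label{tail}
|\{\|Tf\|>Cp^\vartheta\}|\le Ce^{-p}|\supp f|\qquad\text{whenever }\|f\|_\infty\le1,\ p\ge C.
\end{equation}
Then $\|Tf\|_p\lesssim p^\vartheta\|f\|_p$ for all $p\ge3$.
\end{lemma}
\begin{proof}
Fix $s>0$. Apply the weak type bound to $f\one_{\|f\|>s}$. For $i\ge0$ apply \eqref{tail}, with a large multiple of $p(i+1)$ in place of $p$, to the part of $f$ where $2^{-i-1}s<\|f\|\le2^{-i}s$. Summing gives
\[
|\{\|Tf\|>C'p^\vartheta s\}|\lesssim\int\min\{(\|f\|/s)^2,(\|f\|/s)^{2p}\}.
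\]
Now integrate against $ps^{p-1}ds$.
\end{proof}

\begin{lemma}\label{mart}
Let $u_n=\EE[g|\mathcal F_n]$, $0\le n\le J$, be a Hilbert space valued martingale on a $\sigma$-finite filtered space. Then $\|\calS(u)\|_p\lesssim\kappa_p\|g\|_p$ for all $p\in(1,\infty)$.
\end{lemma}
\begin{proof}
We first prove the weak type $(2,2)$ and \eqref{tail} with $\vartheta=1/2$.

Let $\calS=W$, $du_n:=u_n-u_{n-1}$, $[u]:=\sum|du_n|^2$ and $u^*:=\max|u_n|$. Fix $i\in\ZZ$. Let $\tau_0:=0$, and let $\tau_{l+1}$ be the first $n>\tau_l$ with $|u_n-u_{\tau_l}|\ge2^i$, or $J$ if there is none. Expanding the squares,
\[
\sum_l|u_{\tau_{l+1}}-u_{\tau_l}|^2=[u]+2^{i+1}v_i,\qquad
v_i:=\sum_l\sum_{\tau_l<n\le\tau_{l+1}}\operatorname{Re}\langle2^{-i}(u_{n-1}-u_{\tau_l}),du_n\rangle.
\]
Here $v_i$ is a transform of $u$ by a predictable sequence bounded by $1$. So $\|v_i\|_p\le(p-1)\|g\|_p$ for $p\ge2$, by Burkholder's inequality \cite{Bur}. If $|u_b-u_a|\ge2^{i+1}$, then one of the steps of size at least $2^i$ is completed in $(a,b]$. Hence the $n$-th largest increment along any chain is $O(n^{-1/2})$ times the square root of the right side of the next display, and
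\[
W(u)^2\lesssim[u]+\sum_{2^i\le u^*}2^i|v_i|.
\]
On $\{u^*\le s\}$ the last sum has $L^2$ norm $O(s\|g\|_2)$. With Doob's inequality this gives the weak type $(2,2)$. If $|g|\le\one_E$, the sum has $L^p$ norm $O(p|E|^{1/p})$. So does $[u]\le|u_J|^2-2\sum\operatorname{Re}\langle u_{n-1},du_n\rangle$, and \eqref{tail} follows.

Let $\calS=O_I$, and let $a_i$ be the squared diameters. Doob's inequality gives
$\EE[\sum_{l\ge i}a_l|\mathcal F_{I_i}]\le16\EE[|g|^2|\mathcal F_{I_i}]$, which contains the $L^2$ bound. If $|g|\le\one_E$, then $a_i\le4$. Ordering the indices and summing over the largest one first, we get $\int(\sum a_i)^n\le20^nn!\,|E|$, and \eqref{tail} follows.

Lemma~\ref{extra} now covers $p\ge3$. For $s>0$, Gundy's decomposition \cite[Section 3.4]{HNVW} writes $u$ as a sum of three martingales. The first vanishes off a set of measure $O(\|g\|_1/s)$, the second has $\|V^1\|_1\lesssim\|g\|_1$, and the third has squared $L^2$ norm $O(s\|g\|_1)$. Thus $\calS$ is of weak type $(1,1)$, and the Marcinkiewicz theorem gives the bound $O(p')$ for $p\le3$.
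\end{proof}

\subsection{Exponential sums}
Let $\mathfrak m_t$ and $\Phi_t$ be the multipliers of $M_t$ and $\calM_t$. For a fraction $\alpha\in(\QQ/\ZZ)^d$ with least common denominator $q$, let $G(\alpha):=\EE_{s\bmod q}\ex(-\alpha\cdot(s)^\Gamma)$. We use the standard bounds \cite{St,SW}
\begin{equation}\label{decay}
|\Phi_t(\xi)-1|\lesssim|t^A\xi|,\qquad|\Phi_t(\xi)|\lesssim|t^A\xi|^{-\delta},\qquad|G(\alpha)|\lesssim q^{-\delta}.
\end{equation}
We also use Weyl's inequality \cite[Theorem A.1]{MSZ3}: if $t\ge2$, $|\xi_\gamma-a/q|\le q^{-2}$ and $(a,q)=1$, then $|\mathfrak m_t(\xi)|\lesssim\min\{q,t^{|\gamma|}/q\}^{-\delta}\log t$.

Fix a smooth $\eta$ with $\one_{[-1/8,1/8]^d}\le\eta\le\one_{[-1/4,1/4]^d}$, and define $\varphi_T$ by $\widehat{\varphi_T}=\eta(T\,\cdot)$. For a set $\Sigma$ of fractions with denominators at most $T^{1/3}$, put
\[
F^\Sigma(y,x)=F_T^\Sigma(y,x):=\sum_{\alpha\in\Sigma}G(\alpha)\sum_{u\in\ZZ^d}f(u)\varphi_T(y-u)\ex(\alpha\cdot(x-u)).
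\]
Continuous operators always act on the variable $y\in\RR^d$. We write $\Sigma_Q:=\{\alpha:Q\alpha=0\}$.

\begin{lemma}\label{approx}
Let $2\le Y\le T^{1/3}$, $T\le t^{1/2}$ and $|v|_\infty\le T^{1/3}$. If $\Sigma$ contains all fractions with denominators at most $Y$, then
\[
\|M_tf(x)-\calM_tF^\Sigma(x+v,x)\|_{\ell^2_x}\lesssim Y^{-\delta}(\log t)\|f\|_2.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is large. Up to $O(T^{-2/3})$, the second operator has the multiplier $\sum_{\alpha\in\Sigma}G(\alpha)\Phi_t(\xi-\alpha)\eta(T(\xi-\alpha))$, whose terms have disjoint supports. Let $Z:=Y^{1/(2d)}$. Suppose that $|t^A(\xi-\alpha)|_\infty\le Z$ for some $\alpha$ with denominator at most $Z^d$. Splitting into residue classes and comparing sums with integrals gives $\mathfrak m_t(\xi)=G(\alpha)\Phi_t(\xi-\alpha)+O(Z^{d+1}/t)$. For all other $\xi$, both multipliers are $O(Z^{-\delta}\log t)$. For the second one this follows from \eqref{decay}. For $\mathfrak m_t$, apply Dirichlet's theorem to each $\xi_\gamma$ with denominators up to $t^{|\gamma|}/Z$. One of these denominators exceeds $Z$, so Weyl's inequality applies.
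\end{proof}

We shall need the decay of Gauss sums to persist, on average, inside residue classes.

\begin{lemma}\label{gauss}
If $l\ge0$, $i\ge1$ and $\alpha$ has denominator $\pp^{l+i}$, then
\[
\EE_{a\bmod\pp^l}\big|\EE_{s\bmod\pp^i}\ex(\alpha\cdot(a+\pp^ls)^\Gamma)\big|^2\lesssim\pp^{-\max\{1,\delta i\}}.
\]
\end{lemma}
\begin{proof}
Write $\alpha\cdot(s)^\Gamma=\phi(s)/\pp^n$ with $n=l+i$. If $n=1$, we may assume $\pp>\deg\calP$. Choose a direction in which the leading form of $\phi\bmod\pp$ does not vanish. By Weil's bound the average over each line in that direction is $O(\pp^{-1/2})$.

If $n\ge2$, let $i':=\min\{i,\lfloor n/2\rfloor\}\ge i/3$. Averaging over shifts by multiples of $\pp^{n-i'}$ bounds the left side by the probability that $\pp^{i'}$ divides $\nabla\phi(s)$. Some partial derivative $\psi$ of $\phi$ has a coefficient whose $\pp$-part is at most $\deg\calP$. The probability that $\pp^{i'}\mid\psi(s)$ is $O(1/\pp)$ by the Schwartz--Zippel lemma. It is also $O(\pp^{-\delta i'})$. Indeed, if a non-constant coefficient has $\pp$-part at most $\deg\calP$, expand the condition in additive characters and use \eqref{decay}. Otherwise $\psi(s)$ always has the $\pp$-part of $\psi(0)$, and the condition forces $\pp^{i'}\le\deg\calP$.
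\end{proof}

\section{Proof of Theorem~\ref{main}}
For the upper bounds it is enough to prove
\begin{equation}\label{goal}
\|\calS(M_tf)\|_p\lesssim\kappa_p\|f\|_p
\end{equation}
for finitely supported $f$ and finite sets of $t$. Indeed, \eqref{goal} gives \eqref{jump}, \eqref{osc}, and \eqref{max} for $p\le2$. Interpolation with $\ell^\infty$ gives \eqref{max} for $p>2$, and \eqref{var} then follows from \eqref{dom} and H\"older's inequality.

Put $t_j:=\exp(j^{1/3})$, $n_j:=|\Omega_{t_j}\cap\ZZ^k|$ and $D_j:=M_{t_{j+1}}-M_{t_j}$ for $j\ge0$. We have $M_tf=f$ for $t\le t_0$, and
\[
V^1(M_tf:t_j\le t\le t_{j+1})\le D_j|f|+2(n_{j+1}/n_j-1)M_{t_{j+1}}|f|.
\]
The numbers $n_{j+1}/n_j-1\lesssim(j+1)^{-2/3}$ are square summable. So rounding $t$ down to the grid changes $\calS(M_tf)$ by $O\big((\sum_j(D_j|f|)^2)^{1/2}+\sup_jM_{t_j}|f|\big)$. This is controlled by $|f|$ and admissible seminorms along the grid. Hence we may assume that $t$ runs over the grid.

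For integers $N<N'$, the \emph{block} $[N,N']$ consists of the $t_j$ with $N\le\log t_j\le N'$. Let $J:=N'^3-N^3$. Regard $\calS$ as a function of the $J$ increments. Let $\BB$ be $\CC^J$ normed by the maximum of $\calS$ and the Euclidean norm, which is also admissible. We treat two operators at once:
\[
f\mapsto(D_jf)_j\quad(\BB_1=\CC,\ \BB_2=\BB,\ \vartheta=1/2),\qquad
(f_j)_j\mapsto\sum_jD_jf_j\quad(\BB_1=\BB^*,\ \BB_2=\CC,\ \vartheta=1).
\]
Up to a reflection, the second is the transpose of the first. Both act on $\BB_1$-valued functions and have the form
\[
\bT f=\sum_jD_j(e_j^*f)\,e_j,\qquad e_j^*\in\BB_1^*,\quad e_j\in\BB_2,\quad\|e_j^*\|,\|e_j\|\le1.
\]
By Lemma~\ref{extra}, duality and interpolation, \eqref{goal} follows once we show that $\bT$ is bounded on $\ell^2$ and that, for large $p$,
\begin{equation}\label{Ttail}
|\{\|\bT f\|>Cp^\vartheta\}|\lesssim e^{-p}|\supp f|\qquad\text{whenever }\|f\|_\infty\le1.
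\end{equation}
In \eqref{Ttail} we may split the grid into a bounded number of blocks depending on $p$. We write $\mathcal D_j$ and $\calT$ for the operators obtained by replacing $M_t$ with $\calM_t$.

\subsection{Estimates for the continuous averages}
Let $B_n:=2^{nA}[-C,C]^d$ with $C$ large, and let $\chi_n:=\one_{B_n}/|B_n|$. We start with a variant of the John--Nirenberg inequality.

\begin{lemma}\label{JN}
Let $b_{n,j}\ge0$, where $j\ge0$ and $n$ runs over a finite subset of $\ZZ$. Suppose that for some $\mu\ge0$ and all $j\ge0$, $n\in\ZZ$ and $y\in\RR^d$,
\[
\sum_{i\le n}\int_{y+2B_n}b_{i,j}\lesssim2^{-3\delta j}|B_n|,\qquad\sum_i\int b_{i,j}\lesssim2^{-3\delta j}\mu.
\]
Then $a_n:=\min\{1,\sum_j2^{\delta j}\chi_{n-j}*b_{n,j}\}$ satisfies $\int(\exp(c\sum_na_n)-1)\lesssim\mu$.
\end{lemma}
\begin{proof}
Let $U_n:=\prod_{i\le n}(1+2ca_i)$, where $1+2c\le2^\delta$, and let $K:=\sup_n\|\chi_n*U_n\|_\infty<\infty$. Since $U_{i-1}\le2^{\delta j}U_{i-j}$,
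\[
U_n-1=2c\sum_{i\le n}a_iU_{i-1}\le2c\sum_{i\le n}\sum_j2^{2\delta j}(\chi_{i-j}*b_{i,j})U_{i-j}.
\]
Average over $y+B_n$ and move $\chi_{i-j}$ onto $U_{i-j}$. This gives $K\le1+O(cK)$, so $K\le2$ for small $c$. Integrating over $\RR^d$ instead gives $\int(U_n-1)\lesssim\mu$.
\end{proof}

\begin{proposition}\label{cont}
For Hilbert space valued $g$, any finite set of $t$ and all $p\in(1,\infty)$, we have $\|\calS(\calM_tg)\|_p\lesssim\kappa_p\|g\|_p$.
\end{proposition}
\begin{proof}
We use Rota's dilation \cite{Ro}. Let $Z_i$ be independent and uniform on $2^{iA}[-1,1]^d$. Let $\zeta_n$ be the density of $S_n:=\sum_{i\le n}Z_i$, and let $\phi_n:=\zeta_n*\zeta_n$. On the product of $\RR^d$ with the probability space, $\zeta_n*g(y+S_n)$ is the conditional expectation of $g(y)$ given $y+S_n$ and $(Z_i)_{i>n}$. It is a reversed martingale, and its mean over the $Z_i$ is $\phi_n*g(y)$. So $\|\calS(\phi_n*g)\|_p\lesssim\kappa_p\|g\|_p$ by Lemma~\ref{mart}.

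Let $\calK_ng:=(\calM_tg-\phi_n*g)_{2^n\le t<2^{n+1}}$, with the norm $\max|\cdot|+V^2$. By \eqref{v1} it remains to bound $(\sum_n\|\calK_ng\|^2)^{1/2}$. Put $v_n:=|2^{nA}\xi|$, so that $v_{n+1}\ge2v_n$. For small $\delta$,
\begin{equation}\label{Kn}
\|\calK_ng\|\lesssim\calM_{2^{n+1}}|g|+\phi_n*|g|,\qquad\|\calK_ng\|_2\lesssim\|\min\{v_n,v_n^{-1}\}^{3\delta}\widehat g\|_2.
\end{equation}
The first bound holds even with $V^1$ in place of $V^2$. For the second, divide $[2^n,2^{n+1}]$ into $2^i$ equal parts. The increment of $\Phi_t$ over each part is $O(2^{-i})$, and hence $O(2^{-3i/4}\min\{v_n,v_n^{-1}\}^{3\delta})$ by \eqref{decay}. Now use the first inequality in \eqref{RM} and Plancherel's theorem. In particular the square function is bounded on $L^2$. By Lemma~\ref{extra} it suffices to prove \eqref{tail} for it with $\vartheta=1/2$, and for its adjoint with $\vartheta=1$.

\emph{The square function.} Let $|g|\le\one_E$. For $j\ge1$ put
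\[
b_{n,0}:=\|\calK_n(\zeta_n*g)\|^2,\qquad b_{n,j}:=\|\calK_n((\zeta_{n-j}-\zeta_{n-j+1})*g)\|^2.
\]
By \eqref{Kn}, $\sum_n\int b_{n,j}\lesssim2^{-3\delta j}\|g\|_2^2$. The value $b_{n,j}(y)$ depends only on $g$ in $y+CB_n$, so Lemma~\ref{JN} applies with $\mu=|E|$. We have
\[
g=\zeta_n*\zeta_n*g+\sum_{j\ge1}(\zeta_{n-j}+\zeta_{n-j+1})*(\zeta_{n-j}-\zeta_{n-j+1})*g.
\]
The Cauchy--Schwarz inequality and $\|\calK_ng\|\lesssim1$ therefore give $\|\calK_ng\|^2\lesssim a_n$. This proves \eqref{tail}.

\emph{The adjoint.} Let $\sum\|g_n\|^2\le\one_E$ and $u_n:=\calK_n^*g_n$. Then $|u_n|\lesssim1$ by \eqref{Kn}. Let $\EE_i$ be the conditional expectation on the cells $2^{iA}(v+[0,1)^d)$, $v\in\ZZ^d$. For $j\in\ZZ$ put
\[
d_{n,j}:=(\EE_{n-j-1}-\EE_{n-j})u_n,\qquad s_{n,j}:=\EE_{n-j}|d_{n,j}|^2\gtrsim|d_{n,j}|^2.
\]
We claim that $\|d_{n,j}\|_2\lesssim2^{-3\delta|j|}\|g_n\|_2$. For $j\ge0$ this follows from the dual form of \eqref{Kn} and from $\|u-\EE_iu\|_2\lesssim\|\min\{1,v_i\}\widehat u\|_2$. For $j<0$, note that $\calK_n$ annihilates constants. It therefore maps the indicator of a cell of scale $i\ge n$ to a bounded function supported near the boundary, on a set of relative measure $O(2^{n-i})$. Thus $|\EE_iu_n|^2$ is $O(2^{n-i})$ times the mean of $\|g_n\|^2$ over an enlarged cell. This proves the claim, and also $s_{n,j}\le C2^{-|j|}$ for $j<0$.

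Let $d'_{n,j}:=d_{n,j}\one\{s_{n,j}\le C2^{-\delta|j|}\}$. For fixed $j$ these are martingale differences, and $h_j:=\sum_nd'_{n,j}$ has dyadic BMO norm $O(2^{-\delta|j|/4})$. Indeed, on a cell of scale $i$ use the localised claim for $n\le i$, and the truncation for the at most $|j|$ remaining terms. By the John--Nirenberg inequality,
\[
\sum_j\|h_j\|_p\lesssim p\sum_j\|h_j\|_{\rm BMO}^{1-2/p}\|h_j\|_2^{2/p}\lesssim p|E|^{1/p}.
\]
The remainder $u_n-\sum_jd'_{n,j}$ is bounded, and it vanishes unless $s_{n,j}>C2^{-\delta j}$ for some $j\ge0$. So it is $O(a_n)$, where now $b_{n,j}:=|d_{n,j}|^2$. Lemma~\ref{JN} completes the proof.
\end{proof}

\subsection{Estimates for the small and large scales}
If $\|f\|_\infty\le1$, then $|D_j(e_j^*f)|\le2\log(n_{j+1}/n_j)$. On a block $[0,N]$ these numbers have sum $O(N)$. Using \eqref{v1} when $\vartheta=1/2$, we get $\|\bT f\|\lesssim N^\vartheta$. So \eqref{Ttail} holds on $[0,N]$ if $N\lesssim p$.

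\begin{proposition}\label{large}
Let $\vartheta=1/2$. On a block $[N,N']$ with $N$ large, $\bT=\bT_0+\bT_1$ with linear operators satisfying $\|\bT_0\|_{n\to n}\lesssim\kappa_n$ for all $n\in(1,\infty)$, and $\|\bT_1\|_{2\to2}\lesssim N^{-\delta}$.
\end{proposition}
\begin{proof}
We recall the sampling argument of \cite{MSW}. Let $\Sigma\subseteq\Sigma_Q$ and $Q\le T^{1/3}$. Then $F^\Sigma$ is $Q$-periodic in $x$ and equals $\varphi_{T/2}*F^\Sigma$. Since $\sum_{x\equiv b\bmod Q}|\varphi_{T/2}(x-y)|\lesssim Q^{-d}$, Jensen's inequality and Proposition~\ref{cont} give
\begin{equation}\label{samp}
\|\calS(\calM_tF^\Sigma(x,x))\|_{\ell^n_x}\lesssim\kappa_n\big(\EE_{b\bmod Q}\|F^\Sigma(\cdot,b)\|_n^n\big)^{1/n}.
\end{equation}
For $n=2$ the last factor is at most $\max_\Sigma|G|\,\|f\|_2$. For $\Sigma=\Sigma_Q$ it is $O(\|f\|_n)$, because
\[
F^{\Sigma_Q}(y,b)=\EE_{a\bmod Q}\,Q^d\sum_{u\equiv b-(a)^\Gamma\bmod Q}f(u)\varphi_T(y-u).
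\]

Let $N_l:=2^lN$, $T_l:=e^{N_l/2}$ and $Q_l:=\lcm(1,\dots,\lfloor N_l/10\rfloor)\le T_l^{1/3}$. Let $\Sigma^l$ be the set of fractions with denominators at most $T_l^{1/3}$, and let $\Sigma_{Q_{-1}}:=\emptyset$. For $N_l\le\log t<N_{l+1}$,
\[
M_tf(x)=\sum_{i=0}^l\calM_tF_{T_i}^{\Sigma_{Q_i}\setminus\Sigma_{Q_{i-1}}}(x,x)+\calM_tF_{T_l}^{\Sigma^l\setminus\Sigma_{Q_l}}(x,x)+O_{\ell^2}(e^{-cN_l}\|f\|_2).
\]
This follows from Lemma~\ref{approx}, with \eqref{decay} used to change the cutoffs. Let $\bT_0$ correspond to $i=0$. By \eqref{samp}, the term with a fixed $i\ge1$ contributes $O(N_i^{-\delta})$ to the $\ell^2$ operator norm, including its jump at $\log t=N_i$. Proposition~\ref{cont} with $p=2$ shows that the increments of $\Phi_t(\xi)$ along any partition are uniformly square summable. So by \eqref{RM} and Plancherel's theorem, the second term contributes $O(N_l^{-\delta}\log N_l)$ for each $l$. The errors are summable over the grid. Add these bounds and decrease $\delta$.
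\end{proof}

Taking $N$ to be a constant shows that $\bT$ is bounded on $\ell^2$. By Chebyshev's inequality and duality, Proposition~\ref{large} also gives \eqref{Ttail}, for both operators, on blocks with $N^{-\delta}\le e^{-p}$.

\subsection{Dense subsets of a cube}
Fix
\[
\eps:=10^{-9},\qquad\theta:=200\eps,\qquad c_0:=10^{-5},
\]
and an integer $h\ge2/\delta$. Let $m$ be large, let $Y\ge e^{2m/\eps}$, and let $X\subseteq\ZZ^d$ be a cube of integer side $H\le T^{1/3}$.

A \emph{class} of modulus $Q$ is a set $R=b+Q\widehat\ZZ^d$, where $\widehat\ZZ=\prod_\pp\ZZ_\pp$. With normalised Haar measure it is a product probability space, with one variable for each prime. Its subclasses of modulus $Qq^h$ are the \emph{cells of level $q$}, and a function has \emph{level $q$} if it is constant on them. For a function or measure $v$ on $R$, let $P_qv$ be the function of level $q$ that gives the same mass as $v$ to each such cell. Define orthogonal projections $\Delta_q$ by $P_q=\sum_{q'\mid q}\Delta_{q'}$. The \emph{level} of a fraction $\alpha$ is the least $q$ with $Qq^h\alpha=0$, and $\Sigma_Q(\calL)$ is the set of fractions with level in $\calL$.

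We introduce a second product probability space and an operator:
\[
R':=\{(a,u)\in(\ZZ/Q\ZZ)^k\times\widehat\ZZ^d:u+(a)^\Gamma\in R\},\qquad
Kv(a,u):=\EE\big[v(u+(s)^\Gamma)\,\big|\,s\equiv a\bmod Q\big],
\]
where $s$ is uniform in $\widehat\ZZ^k$. Levels on $R'$ refer to the variable $u$. The operator $K$ is a tensor product over the primes, it is positive, and it preserves constants and integrals. It maps characters that are orthogonal on $R$ to orthogonal functions. Lemma~\ref{gauss} and the choice of $h$ therefore give
\begin{equation}\label{Kdecay}
\|Kv\|_2^2\le\sum_qC^{\omega(q)}q^{-1}\|\Delta_qv\|_2^2.
\end{equation}
For $y\in\RR^d$ define a complex measure $\nu_y$ on $R'$ by
\[
\int\Psi\,d\nu_y:=\EE_{a\bmod Q}\,Q^d\sum_{u\in\ZZ^d:\,(a,u)\in R'}\varphi_T(y-u)\Psi(a,u).
\]
Extended by zero, $\Delta_qv(x')$ equals $Q^{-d}\sum_{\alpha\in\Sigma_Q(\{q\})}\int\ex(\alpha\cdot(x-x'))\,dv(x)$. Hence
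\begin{equation}\label{ident}
\int_RF^{\Sigma_Q(\calL)}(y,x)\,dv(x)=\int f(u)\sum_{q\in\calL}K\Delta_qv\,d\nu_y.
\end{equation}

Unless stated otherwise, we assume $QY^{5h}\le H$. If $\Psi\ge0$ is a finite sum of functions of levels at most $Y^5$, on $R$ or on $R'$ respectively, then
\begin{equation}\label{sieve}
(Q/H)^d\sum_{x\in X\cap R}\Psi(x)\lesssim\int_R\Psi,\qquad\int\Psi\,d|\nu_y|\lesssim\int_{R'}\Psi.
\end{equation}
For the first bound, majorise $\one_X$ by a nonnegative function of integral $O(H^d)$ with spectrum in $|\xi|_\infty<1/H$. By Poisson summation only the zero frequency of $\Psi\one_R$ contributes. For the second, majorise $|\varphi_T|$ by a combination of normalised indicators of such cubes.

For a nonempty set $E\subseteq X\cap R$, put $\den(E,R):=|E|(Q/H)^d$, and let $w$ be the uniform probability measure on $E$.

\begin{lemma}\label{count}
Let $\den(E,R)\ge e^{-2m}$, $1\le s\le2\log Y$ and $q'\in\NN$. Let $\beta\ge0$ be multiplicative, and put $\beta_\pp:=\sum_{j\ge1}\beta(\pp^j)$. For $q\le e^s/q'$ coprime to $q'$, let $\psi_q$ have level $qq'$, satisfy $|\psi_q|\le\beta(q)$, and have mean zero in each variable $\pp\mid q$. Then
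\[
\int\Big|\sum_q\psi_q\Big|\,dw\lesssim e^{\eps s}\exp\Big(C\sum_\pp\min\{\beta_\pp,m\beta_\pp^2\}\Big).
\]
\end{lemma}
\begin{proof}
Let $n$ be the least even integer with $n\ge2m/(\eps s)$. Then $e^{sn}\le Y^5$, so \eqref{sieve} gives
$\int|\sum\psi_q|^ndw\lesssim e^{2m}\int_R|\sum\psi_q|^n$. Expand the power. A term vanishes if some prime divides exactly one of its $n$ indices. The last integral is therefore at most
\[
\prod_\pp\big((1+\beta_\pp)^n-n\beta_\pp\big)\le\exp\Big(\sum_\pp\min\{n\beta_\pp,n^2\beta_\pp^2\}\Big).
\]
Take $n$-th roots and use $n\lesssim m$.
\end{proof}

Given $z\ge1$, call $q$ \emph{rough} if all its prime factors exceed $z$. Call $E$ \emph{spread} in $R$ if $\den(E,R)\ge e^{-2m}$ and $P_qw\le q^{2\eps}$ for all rough $q\le Y$. Put
\[
\Pi:=\sum_{q\le Y\text{ rough}}\Delta_q,\qquad\|v\|_{(\rho)}^2:=\sum_qq^{\rho-1}\|\Delta_qv\|_2^2.
\]
If $E$ is spread, $v$ is a measure with $|v|\le w$, and $\eps\le\rho\le1/30$, then
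\begin{equation}\label{level}
\|\Pi v\|_{(\rho)}\le\exp(Cm^{6\rho}),\qquad\text{and}\qquad\|\Pi v\|_{(\rho)}\lesssim1\quad\text{if }z^{1-10\rho}\ge m.
\end{equation}
To see this, apply Lemma~\ref{count} to $\psi_q=q^{\rho+2\eps-1}\overline{\Delta_qv}$, for rough $q\le Y$ in $[e^{s-1},e^s)$. We have $|\psi_q|\le2^{\omega(q)}q^{5\rho-1}$ and $\int\overline{\Delta_qv}\,dv=\|\Delta_qv\|_2^2$. Summing over $s\in\NN$ gives
$\|\Pi v\|_{(\rho)}^2\lesssim\exp(C\sum_{n>z}\min\{n^{5\rho-1},mn^{10\rho-2}\})$, and \eqref{level} follows.

The next lemma produces spread sets. We call a prime \emph{medium} if $m^{1/10}<\pp\le m^2$. The sum of $1/\pp$ over medium primes is comparable to $1$. Put $\tau:=m^{1/20}$.

\begin{lemma}\label{select}
Let $R_0$ have modulus $Q_0$, where $Q_0Y^{6h}\le H$, and let $\den(E_0,R_0)\ge e^{-3m/2}$. There are a rough $q_0\le e^{2m/\eps}$, a class $R\subseteq R_0$ of modulus $Q_0q_0^h$, and a set $E\subseteq E_0$ which is spread in $R$ and has $\den(E,R)\ge e^{-m/10}\den(E_0,R_0)$.

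If $z=m^{1/10}$, we may also require the following. Whenever $S=\sum_{\pp\text{ medium}}\psi_\pp/\pp$, with $\psi_\pp$ of level $\pp$ and $|\psi_\pp|\le1$,
\begin{equation}\label{conc}
\Big\|S-\int S\,dw\Big\|_{L^n(w)}\lesssim(n/\tau)^{1/2},\qquad n\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $z=m^{1/10}$. For a set $E'\subseteq R$ with uniform measure $w'$, put $\sigma'_\pp:=P_\pp w'$ and
\[
\Psi(E',R):=\sum_{\pp\text{ medium}}\frac1\pp\int_R\sigma'_\pp\log\sigma'_\pp.
\]
Each integral lies in $[0,C\log m]$. Among all rough $q_0$ with $Q_0q_0^h\le H$, all classes $R\subseteq R_0$ of that modulus, and all nonempty $E'\subseteq E_0\cap R$, maximise
\[
\log\big(q_0^{-\eps}\den(E',R)\big)+\tau\Psi(E',R).
\]
Comparison with $(E_0,R_0)$ gives $2^d\ge\den(E',R)\ge q_0^\eps m^{-C\tau}\den(E_0,R_0)$. In particular $q_0\le e^{2m/\eps}$.

On $E'$ define $\Lambda:=\tau\big(\sum_\pp\pp^{-1}\log\sigma'_\pp-\Psi(E',R)\big)$, which has $w'$-mean zero. For nonempty $E''\subseteq E'$, with the obvious notation, maximality gives
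\begin{equation}\label{dent}
\int\Lambda\,dw''+\tau\sum_\pp\frac1\pp\int\sigma''_\pp\log\frac{\sigma''_\pp}{\sigma'_\pp}
=\tau\Psi(E'',R)-\tau\Psi(E',R)\le\log\frac{|E'|}{|E''|}.
\end{equation}
The relative entropies are nonnegative, so $w'\{\Lambda\ge u\}\le e^{-u}$. Hence $\int\Lambda_-dw'=\int\Lambda_+dw'\le1$, and $E:=\{\Lambda\ge-2\}$ contains at least half of $E'$.

Let $R''$ be a cell of rough level $1<q\le Y$ such that $E'':=E\cap R''$ is nonempty. Passing from $R$ to $R''$ changes only the terms of $\Psi$ with $\pp\mid q$. Since $C\tau\log m\le z$, we get $\tau\Psi(E'',R'')\ge\tau\Psi(E',R)-2-\omega(q)$. By maximality, $P_qw\le2e^{2+\omega(q)}q^\eps\le q^{2\eps}$. So $E$ is spread.

Let $S$ be real, let $u>0$, and suppose that $E'':=\{x\in E:S-\int S\,dw'>u\}$ is nonempty. By Pinsker's inequality and \eqref{dent},
\[
u^2\le\Big(\sum_\pp\frac1\pp\|\sigma''_\pp-\sigma'_\pp\|_1\Big)^2\lesssim\frac1\tau\Big(2+\log\frac{|E'|}{|E''|}\Big).
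\]
Thus $w(E'')\lesssim e^{-c\tau u^2}$. The same holds for $-S$, and \eqref{conc} follows.

For other values of $z$, maximise with $\Psi=0$ and take $E=E'$.
\end{proof}

\subsection{Approximation by a product density}
In this subsection $z=m^{1/10}$, the pair $(E,R)$ is given by Lemma~\ref{select}, and all levels are rough. Put $\sigma_\pp:=P_\pp w$ for medium $\pp$, and $\sigma_\pp:=1$ otherwise. Let
\[
\sigma:=\prod_\pp\sigma_\pp,\qquad B:=m^{4\eps},\qquad Y_0:=\exp(m^{13\theta}),
\]
so that $\sigma_\pp\le B$. We also define a random function $\hat\sigma:=\prod_{\pp\text{ medium}}\hat\sigma_\pp$ with independent factors. With probability $1-z/\pp$ we take $\hat\sigma_\pp:=1$. Otherwise we draw $x$ from $w$ and take $\hat\sigma_\pp:=1+(\pp/z)(P_\pp\delta_x-1)$. Thus $\EE\hat\sigma_\pp=\sigma_\pp$.

\begin{proposition}\label{product}
Let $f$ be scalar with $|f|\le1$, let $y\in\RR^d$ be arbitrary, and let $\calL$ be the set of rough $q\le Y$. Then $F:=F^{\Sigma_Q(\calL)}(y,\cdot)$ satisfies
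\[
\Big|\int_RF\sigma\Big|\lesssim1,\qquad
\EE\Big|\int_RF(\hat\sigma-\sigma)\Big|^2\lesssim z^{-1/2},\qquad
\int\Big|F-\int_RF\sigma\Big|\,dw\lesssim m^{-c_0}.
\]
\end{proposition}

We need two lemmas. Every function $v$ of finite rough level has a unique expansion
\[
v=\sum_q\tilde v_q\prod_{\pp\nmid q}\sigma_\pp,\qquad\tilde v_q=\Delta_q\tilde v_q.
\]
Here $\tilde v_q$ is obtained from $P_qv$ by applying $I-\sigma_\pp\int$ in each variable with $\pp\,\|\,q$, and the one-variable projection $\Delta_{\pp^j}$ in each variable with $\pp^j\,\|\,q$, $j\ge2$. This formula defines $\tilde v_q$ for measures as well. Put
\[
[v]^2:=\sum_qq^{3\theta-1}\|\tilde v_q\|_2^2.
\]

\begin{lemma}\label{weight}
For $F$ as in Proposition~\ref{product} and $v$ of finite rough level, $|\int_RFv|\lesssim[v]$.
\end{lemma}
\begin{proof}
Let $\pi_\pp:=K((1-1/B)\sigma_\pp+1/B)$ and $\pi:=\prod\pi_\pp$. We claim that for $|a|\le3$,
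\begin{equation}\label{forms}
\int\frac{|Kv|^2}\pi\lesssim[v]^2,\qquad
\int|Kv|^2\pi^a\le e^{m^\theta}\|v\|_{(\theta)}^2,\qquad
\|v\|_{(2\theta)}^2\le e^{m^{5\theta}}[v]^2.
\end{equation}
Inequalities between positive semidefinite forms tensorise, so we consider one variable. For medium $\pp$ we have $1/B\le\pi_\pp\le B$ and $\int\pi_\pp=1$. By \eqref{Kdecay}, $\|K(\sigma_\pp-1)\|_2^2\lesssim B/\pp$, and $2B^3\|Kv'\|_2^2\le\|v'\|_{(\theta)}^2$ whenever $v'$ has mean zero. For such $v'$ and $b\in\CC$,
\begin{align*}
\int\frac{|K(b\sigma_\pp+v')|^2}{\pi_\pp}&=|b|^2+\int\frac{|bK(\sigma_\pp-1)/B+Kv'|^2}{\pi_\pp}\le(1+C/\pp)|b|^2+\|v'\|_{(\theta)}^2,\\
\int|K(b+v')|^2\pi_\pp^a&\le|b|^2\Big(\int\pi_\pp^a+\|\pi_\pp^a-1\|_2^2\Big)+2B^3\|Kv'\|_2^2\le(1+CB^9/\pp)|b|^2+\|v'\|_{(\theta)}^2,\\
\|b\sigma_\pp+v'\|_{(2\theta)}^2&\le(1+2B\pp^{2\theta-1})|b|^2+\|v'\|_{(3\theta)}^2.
\end{align*}
The second line uses Taylor's formula for $s^a$ at $s=1$. For $\pp>m^2$ the same bounds hold with coefficient $1$ in front of $|b|^2$. Multiplying over the primes proves \eqref{forms}.

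By \eqref{Kdecay}, \eqref{ident} and \eqref{sieve}, we always have
\begin{equation}\label{crude}
\Big|\int_RFv\Big|\lesssim\|K\Pi v\|_2\le\|v\|_{(\theta)}.
\end{equation}
Let $v^\flat:=\sum_{q\le Y_0}\Delta_qv$ and $U:=Kv^\flat$. Then
$\|v-v^\flat\|_{(\theta)}\le Y_0^{-\theta/2}\|v\|_{(2\theta)}\le e^{-m^{12\theta}}[v]$.
So it remains to bound $\int|U|\,d|\nu_y|$, and \eqref{forms} gives $\int|U|^2/\pi\lesssim[v]^2$.

The level of $\pi$ is too large for \eqref{sieve}, so we truncate. Let $L:=\frac12\sum\log\pi_\pp$, $n:=\lceil m^{6\theta}\rceil$ and $S_\pm:=\sum_{i<n}(\pm L)^i/i!$. Then
\[
|S_\pm-e^{\pm L}|\le2^{-n}e^{2|L|},\qquad|1-S_+S_-|\le2^{1-n}e^{3|L|},
\]
and $S_\pm$ are sums of functions of levels at most $m^{2n}$. Write $U=S_+\cdot US_-+U(1-S_+S_-)$. By the Cauchy--Schwarz inequality and \eqref{sieve},
\[
\int|U|\,d|\nu_y|\lesssim\|S_+\|_2\|US_-\|_2+\|U\|_2\|1-S_+S_-\|_2.
\]
We have $\|e^L\|_2=1$ and $\|Ue^{-L}\|_2\lesssim[v]$. Since $e^{2a|L|}\le\pi^a+\pi^{-a}$, the bounds \eqref{forms}, applied to $1$ and $v^\flat$, show that the factor $2^{-n}$ absorbs all the errors.
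\end{proof}

Next we extend \eqref{conc} to sums of higher degree.

\begin{lemma}\label{ustat}
Let $q'\le Y_0$ and $1\le j\le\log Y_0$. For each product $q$ of $j$ distinct medium primes not dividing $q'$, let $\psi_q$ have level $qq'$, satisfy $|\psi_q|\le1$, and have $\sigma_\pp$-mean zero in each variable $\pp\mid q$. Then $\int|\sum_q\psi_q/q|\,dw\le m^{-j/100}$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of all cells whose level is a medium prime, so that $|\mathcal A|\le m^C$. For $a\in\mathcal A$ of level $\pp$, regard $\rho_a:=\delta_a-\sigma_\pp$ as a measure on $\mathcal A$; its norm is at most $2$. Given $x$, choose a medium prime with probability proportional to $1/\pp$, and let $a$ be the cell of that level containing $x$. Put $\rho_x:=\EE\rho_a$. Then
\[
\Big|\sum_q\psi_q(x)/q\Big|\le C^j|\langle\Psi,\rho_x^{\otimes j}\rangle|.
\]
Here $\Psi\colon\mathcal A^j\to\CC$ is given by the $\psi_q$ on tuples with increasing primes and is zero elsewhere. It depends only on the cell of level $q'$ containing $x$.

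Let $n:=\lceil m^{1/40}\rceil$, and call an average of $n$ measures $\rho_a$ a \emph{sample}. Let $\mathcal F$ consist of the nonzero functions on $\mathcal A$ obtained from one of the functions $\Psi$ by integrating the first $i-1$ variables against samples and freezing the last $j-i$, for some $i$. Then $\log|\mathcal F|\lesssim nm^{14\theta}$. By \eqref{conc} with exponent $nm^{14\theta}$,
\[
\Theta(x):=\max_{\phi\in\mathcal F}\frac{|\langle\phi,\rho_x\rangle|}{\|\phi\|_\infty}\qquad\text{satisfies}\qquad\|\Theta\|_{L^j(w)}\lesssim m^{7\theta-1/80}.
\]
Fix $x$. Integrate $\Psi$ against $j$ independent random samples, each made of $n$ independent copies of the random $\rho_a$ above. The expected result is $\langle\Psi,\rho_x^{\otimes j}\rangle$. By Hoeffding's inequality and a union bound over the remaining variables, each integration multiplies the expected supremum norm by at most $\Theta(x)+C(j\log m/n)^{1/2}$. Hence
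$|\langle\Psi,\rho_x^{\otimes j}\rangle|\le(\Theta(x)+m^{7\theta-1/80})^j$. Now integrate in $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{product}]
The first bound is Lemma~\ref{weight} with $v=\sigma$.

By the same lemma and the Riesz representation theorem, $\int Fv=\sum_q\int F_q\tilde v_q$, where $F_q=\Delta_qF_q$ and $\sum q^{1-3\theta}\|F_q\|_2^2\lesssim1$. For $v=\hat\sigma$ the nonzero coefficients are $\tilde v_q=\prod_{\pp\mid q}(\hat\sigma_\pp-\sigma_\pp)$, with $q$ a product of distinct medium primes, and they are uncorrelated. If $\psi$ has level $\pp$ and mean zero, then $\int\psi\hat\sigma_\pp$ has variance at most $(B\pp/z)\|\psi\|_2^2$. Tensorising,
\[
\EE\Big|\int F(\hat\sigma-\sigma)\Big|^2\le\sum_{q>1}\|F_q\|_2^2\prod_{\pp\mid q}\frac{B\pp}z\lesssim\frac{Bm^{6\theta}}z\le z^{-1/2},
\]
where the sum is over these $q$.

For the third bound we estimate $\int F\,dv-v(R)\int F\sigma$ for measures with $|v|\le w$. We claim that for $s\in\NN$,
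\begin{equation}\label{shell}
\sum_{e^{s-1}\le q<e^s,\ q\le Y_0}q^{-1}\|\tilde v_q\|_2^2\lesssim e^{-s/500}.
\end{equation}
Since $E$ is spread, $|\tilde v_q|\le2^{\omega(q)}q^{2\eps}$. Transposing the formula for $\tilde v_q$ gives $\|\tilde v_q\|_2^2=\int\psi_q\,dv$, where $\psi_q$ has level $q$ and $|\psi_q|\le q^{3\eps}$. Moreover $\psi_q$ has $\sigma_\pp$-mean zero if $\pp\,\|\,q$, and Haar mean zero if $\pp^2\mid q$. Write $q=q_1q_2$, where $q_1$ is the product of the medium primes with $\pp\,\|\,q$.

First consider the terms with $q_2\ge q^{1/2}$. Fix $q_1$ and apply Lemma~\ref{count} to $q_2^{-9/10}\psi_q$, with $\beta(q_2)=q_2^{-4/5}$ on the possible values of $q_2$ and $\beta=0$ elsewhere. We have $\beta_\pp\lesssim\pp^{-8/5}$ for $\pp\le m^2$, and $m\sum_{\pp>m^2}\beta_\pp^2\lesssim1$. Thus $\sum_{q_2}q_2^{-9/10}\|\tilde v_q\|_2^2\lesssim e^{\eps s}$. After summing over $q_1$ with weight $1/q_1$, these terms contribute $O(se^{\eps s-s/20})$.

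For the remaining terms, fix $q_2$ and $j=\omega(q_1)\le s$. Then $m^{2j}\ge q_1\ge e^{(s-1)/2}$, and Lemma~\ref{ustat} gives $\sum_{q_1}q_1^{-1}\|\tilde v_q\|_2^2\lesssim e^{3\eps s-s/400}$. Summation over $q_2$ and $j$ costs a factor $O(s^2)$. This proves \eqref{shell}.

Let $v^\sharp:=\sum_{q\le Y_0}\tilde v_q\prod_{\pp\nmid q}\sigma_\pp$. Every rough $q>1$ exceeds $z$, so \eqref{shell} gives
$[v^\sharp-v(R)\sigma]^2\lesssim z^{-1/1000}\le m^{-2c_0}$, and Lemma~\ref{weight} applies to this difference. Finally, $P_qv^\sharp=P_qv$ for rough $q\le Y_0$. By \eqref{crude}, \eqref{level} and \eqref{forms},
\[
\Big|\int F\,dv-\int Fv^\sharp\Big|\lesssim Y_0^{-\theta/2}\big(\|\Pi v\|_{(2\theta)}+\|v^\sharp\|_{(2\theta)}\big)\le m^{-1}.\qedhere
\]
\end{proof}

\subsection{Estimates for the intermediate scales}
\subsubsection{Parameters}
Let $p$ be large and $\|f\|_\infty\le1$. Choose, in this order, $N_4=\lceil e^{C_1p}\rceil$, $Y_1=e^{C_2p}$, $m=C_3p$ and $Y=e^{C_4m}$ such that
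\[
N_4^{-\delta}\le e^{-p},\qquad N_4^4Y_1^{-\delta}\le e^{-p},\qquad N_4^3Y_1^{d+1}\le e^{m-p},\qquad e^{2m/\eps}N_4^4Y^{-\delta}\le e^{-p}.
\]
Put $N_1:=\lceil C_5m\rceil$, $N_2:=\lceil m^{1+c_0}\rceil$ and $N_3:=\lceil m^{9/\eps}\rceil$. It remains to prove \eqref{Ttail} on the three blocks $[N,N']=[N_i,N_{i+1}]$. On these we take, respectively,
\[
z:=m^{1/10},\qquad z:=m^{1+c_0/2},\qquad z:=m^{8/\eps}.
\]
Let $T:=e^{N/2}$, $H:=\lceil e^{N/8}\rceil$ and $q_*:=\prod_{\pp\le z}\pp^{\lceil m^{7\eps}\rceil}$. We shall use the moduli
\begin{equation}\label{moduli}
Q_1=q_1^h,\qquad Q_2=(q_1q_*q_2)^h,\qquad q_1,q_2\le e^{2m/\eps},\quad q_2\text{ rough}.
\end{equation}
Since $\log q_*\lesssim zm^{7\eps}$, we have $Q_2Y^{6h}\le H$ if $C_5$ is large.

Let $\calL_1$ be the set of $q\le Y$ whose part composed of primes $\pp\le z$ does not divide $q_*$. Let $\calL_2$ be the set of rough $q\le Y$. Put $\Sigma':=\Sigma_{Q_1}(\calL_1)$ and $\Sigma'':=\Sigma_{Q_2}(\calL_2)$. These sets are disjoint, and their union contains all fractions with denominators at most $Y$. Let $\Sigma^0$ be the set of fractions with denominators at most $Y_1$.

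Give $\BB$ the Hilbert norm $|\cdot|_{\rm RM}$, and give $\BB^*$ its dual. This defines Hilbert norms $|\cdot|$ with $|\cdot|\le\|\cdot\|$ on $\BB_1$ and $\|\cdot\|\le|\cdot|$ on $\BB_2$. By Proposition~\ref{cont} and duality, for $n\ge2$ and every Hilbert space $\mathcal H$,
\begin{equation}\label{contT}
\|\calT\|_{L^n(\BB_1)\to L^n(\BB_2)}\lesssim n^\vartheta,\qquad
\|\calT\|_{L^n(\BB_1\otimes\mathcal H)\to L^n(\BB_2\otimes\mathcal H)}\lesssim(\log J)^2n^\vartheta,
\end{equation}
where the tensor products carry the Hilbert norms.

For a class $R$, let $\mathcal H_R\subseteq L^2(R')$ be the span of the functions of levels at most $Y$. Let $\mathbf F_R(y)\in\BB_1\otimes\mathcal H_R$ represent the map $\Psi\mapsto\int f\Psi\,d\nu_y$. By \eqref{sieve}, applied in each coordinate, and by \eqref{ident}, for $x\in R$,
\begin{equation}\label{bessel}
|\mathbf F_R(y)|^2+\|F^{\Sigma_Q}(y,x)\|^2\lesssim\int\|f\|\,d|\nu_y|\lesssim1.
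\end{equation}
The integral in $y$ of the middle term, averaged over the classes of modulus $Q$, is $O(|\supp f|)$.

\subsubsection{Decoding on the first block}
A \emph{label} consists of a class $R$ of some modulus $Q_2$ and of functions $\hat\sigma_1,\dots,\hat\sigma_{\lceil z\rceil}$. Each $\hat\sigma_i$ is a product of factors $1+(\pp/z)(P_\pp\delta_{x_\pp}-1)$ over distinct medium primes, with $x_\pp\in R$, and there are at most $z^3$ factors in total. There are $e^{O(m)}$ labels.

Fix a finite ordered $m^{-c_0}$-net, beginning with $0$, in the ball of $\BB_1$ whose radius is the constant in the first bound of Proposition~\ref{product}. Given a label, let $g(y)$ be the first point $\xi$ of the net such that, for every $j$,
\[
\Big|e_j^*\Big(\xi-\int_RF^{\Sigma''}(y,\cdot)\hat\sigma_i\Big)\Big|\le2m^{-c_0}\qquad\text{for more than half of the indices }i.
\]
Put $g(y):=0$ if there is no such point. Then $g$ is a bounded Borel function. By \eqref{ident} the integrals above equal $\int fK\hat\sigma_i\,d\nu_y$, and $|K\hat\sigma_i|\le e^m$. One of them has norm greater than $m^{-c_0}$ wherever $g\ne0$. So $|\{g\ne0\}|\le e^{O(m)}|\supp f|$.

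\subsubsection{Exceptional pairs}
Let $X_y:=\ZZ^d\cap(y+[0,H)^d)$. Give the set of pairs $(y,x)$ with $x\in X_y$ the product of $H^{-d}dy$ and counting measure. The pairs with a given $x$ then have measure $1$. Outside a set of pairs of measure $O(e^{-p}|\supp f|)$, the following hold for all choices in \eqref{moduli}.
\begin{enumerate}
\item[(a)] For $\Sigma=\Sigma^0$ and for $\Sigma=\Sigma'\cup\Sigma''$, we have $\sum_j|D_j(e_j^*f)(x)-\mathcal D_j(e_j^*F^\Sigma)(y,x)|\le1$.
\item[(b)] For $Q\in\{Q_1,Q_2\}$ and the class $R\ni x$ of modulus $Q$,
\[
\|\calT F^{\Sigma_Q}(y,x)\|\lesssim m^\vartheta,\qquad|\calT\mathbf F_R(y)|\lesssim(\log J)^2m^\vartheta.
\]
\item[(c)] On the first block, $\|\calT g(y)\|\lesssim m^\vartheta$ for every label.
\end{enumerate}
Property (a) follows from Lemma~\ref{approx}, Chebyshev's inequality and the choice of $Y_1$ and $Y$. For (b) and (c), apply \eqref{contT} and Chebyshev's inequality with $n$ a large multiple of $m$. The resulting factor $e^{-n}$ absorbs the $e^{O(m)}$ moduli and labels. In (b) we also use \eqref{bessel}, and the fact that each class occupies a proportion $O(Q^{-d})$ of $X_y$.

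Let $E_y$ be the set of $x\in X_y$ for which (a)--(c) hold and $\|\bT f(x)\|>C_*m^\vartheta$, where $C_*$ is a large constant. We shall prove that
\begin{equation}\label{sparse}
|E_y|<e^{-m}H^d\qquad\text{for every }y.
\end{equation}
This implies \eqref{Ttail}. Indeed, the triangle inequality gives
\[
\int\sup_x\|\calT F^{\Sigma^0}(y,x)\|\,dy\lesssim J|\Sigma^0||\supp f|\le e^{m-p}|\supp f|.
\]
So by (a), the set $E_y$ is empty outside a set of $y$ of measure $O(e^{m-p}|\supp f|)$.

\subsubsection{Proof of \eqref{sparse}}
Suppose that \eqref{sparse} fails for some $y$. We first record a consequence of (b). Let $E\subseteq E_y$ be spread in a class $R$ with modulus $Q$ from \eqref{moduli}, for some roughness threshold. Let $\calL$ be a set of rough levels $q\le Y$. By duality and \eqref{Kdecay}, the map sending $\xi\in\mathcal H_R$ to $x\mapsto\int\xi\sum_{q\in\calL}K\Delta_q\delta_x$ has norm $O((\min\calL)^{-\eps/4}\sup_{|v|\le w}\|\Pi v\|_{(\eps)})$ into $L^1(w)$. Averaging over Gaussian projections extends this bound to Hilbert space valued $\xi$. Take $\xi=\calT\mathbf F_R(y)$. By \eqref{ident} and (b),
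\begin{equation}\label{neglig}
\int|\calT F^{\Sigma_Q(\calL)}(y,x)|\,dw(x)\lesssim(\min\calL)^{-\eps/4}(\log J)^2m^\vartheta\sup_{|v|\le w}\|\Pi v\|_{(\eps)}.
\end{equation}

Apply Lemma~\ref{select} to $E_y$, with $Q_0=1$ and roughness threshold $1$. We obtain a spread set $E_1$ in a class of modulus $Q_1$. We have $\min\calL_1\ge2^{m^{7\eps}}$ and $\log J\le m$. So \eqref{neglig} and the first bound in \eqref{level} show that
\begin{equation}\label{first}
|\calT F^{\Sigma'}(y,x)|\le1
\end{equation}
on at least half of $E_1$. These points have density at least $e^{-3m/2}$ in some class of modulus $Q_1q_*^h$. Apply Lemma~\ref{select} there, with threshold $z$. We obtain a set $E\subseteq E_y$ which is spread in a class $R$ of modulus $Q_2$, and on which \eqref{first} holds. It suffices to find one $x\in E$ with $\|\bT f(x)\|\lesssim m^\vartheta$, since this contradicts the choice of $C_*$.

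\emph{The second and third blocks.} Here $z^{1-10\eps}\ge m$ and $z^{-\eps/4}(\log J)^2\lesssim1$. Use \eqref{neglig} with $\calL=\calL_2\setminus\{1\}$, and the second bound in \eqref{level}. This gives $x\in E$ with $\|\calT F^{\Sigma''\setminus\Sigma_{Q_2}}(y,x)\|\lesssim m^\vartheta$. Together with (a), (b) and \eqref{first}, we get $\|\bT f(x)\|\lesssim m^\vartheta$.

\emph{The first block.} Take $\lceil z\rceil$ independent copies of the random function $\hat\sigma$ attached to $E$. The expected number of nontrivial factors is $O(z^2)$, so with probability at least $1/2$ they form a label with $R$. Fix $y'\in\RR^d$, and let $\xi_0:=\int_RF^{\Sigma''}(y',\cdot)\sigma$. Apply Proposition~\ref{product} to the compositions of $f$ with functionals of norm at most $1$. By its first bound, $\xi_0$ lies in the ball covered by the net.

By the second bound, for fixed $j$ each copy estimates $e_j^*\xi_0$ to within $m^{-c_0}$ with probability at least $9/10$. By Hoeffding's inequality, more than half of the copies do so for every $j$, except with probability $Je^{-cz}\le m^{-1}$. In that case a point of the net nearest to $\xi_0$ qualifies in the definition of $g(y')$. Since any two majorities meet, $|e_j^*(g(y')-\xi_0)|\le3m^{-c_0}$ for all $j$. Condition on obtaining a label, and use the third bound. We get
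\[
\EE\int\big|e_j^*\big(F^{\Sigma''}(y',x)-g(y')\big)\big|\,dw(x)\lesssim m^{-c_0}\qquad\text{for all }j\text{ and }y'.
\]
The operator $\mathcal D_j$ is convolution with a measure of norm $O(\log(t_{j+1}/t_j))$. These norms have sum $O(m^{1+c_0})$ over the block. So for some label and some $x\in E$, using (a),
\[
\bT f(x)-\calT F^{\Sigma'}(y,x)-\calT g(y)=\sum_jb_je_j,\qquad\sum_j|b_j|\lesssim m.
\]
If $\vartheta=1$, this vector has norm $O(m)$. If $\vartheta=1/2$, the partial sums of the $b_j$ are $O(1)$, by \eqref{first} and the boundedness of $f$ and $g$. Then \eqref{v1} bounds the norm by $O(m^{1/2})$. In both cases (c) and \eqref{first} give $\|\bT f(x)\|\lesssim m^\vartheta$.

This proves \eqref{sparse}, and with it the upper bounds in Theorem~\ref{main}.

\subsection{Lower bounds}
Let $\calP\ne0$ be arbitrary, of degree $D$. Its leading homogeneous part vanishes only on a null set. So for large $t$ we have $|\calP(y)|\ge ct^D$ on at least nine tenths of $\Omega_t\cap\ZZ^k$, while $|\calP(y)|\le Ct^D$ on all of it. Here the constants may depend on $\calP$. Let $s_j:=K^j$ with $K$ a large constant, and put
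\[
Z_j:=\calP(\Omega_{s_j}\cap\ZZ^k)\setminus\calP(\Omega_{s_{j-1}}\cap\ZZ^k),\qquad j\ge1.
\]
These sets are disjoint, $0\notin Z_j$ and $|Z_j|\le C^j$. At least nine tenths of $\Omega_{s_j}\cap\ZZ^k$ is mapped into $Z_j$.

Let $p\ge2$ and $n:=2\lceil p\rceil$. Put $f(-u):=(-1)^j$ for $u\in Z_j$, $j\le n$, and $f:=0$ elsewhere. Then $\|f\|_p\lesssim1$ and $(-1)^jM_{s_j}^\calP f(0)\ge4/5$ for $j\le n$. Evaluate at the origin, with $\lambda=1$ and $I=(s_1,s_3,\dots,s_{n+1})$. This gives the lower bounds $c$, $cp^{1/2}$, $cp^{1/2}$ and $cp^{1/r}$.

Let $p\le2$, $n:=\lceil p'\rceil$ and $f:=\one_{\{0\}}$. By H\"older's inequality,
$\sum_{x\in Z_j}(M_{s_j}^\calP f(x))^p\ge(9/10)^p|Z_j|^{1-p}\gtrsim1$ for $j\le n$.
On $Z_j$ we have $M_1^\calP f=0$. So, with $I=(1,s_{n+1})$, each of the four functions in Theorem~\ref{main} is at least $M_{s_j}^\calP f$ there. Their norms are therefore $\gtrsim n^{1/p}\gtrsim p'$. This completes the proof of Theorem~\ref{main}.\qed

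\subsection{Comments and remarks}
\begin{enumerate}
\item By Yano's extrapolation theorem applied to $W$, on a probability space the function $\sup_\lambda\lambda N_\lambda(A_t^\calP f)^{1/2}$ is integrable for every $f\in L\log L$. This is the counterpart of \eqref{expint} at $p=1$.
\item For $p\ge2$ the lower bound uses only $\lambda=1$. So $p^{1/2}$ is also optimal for the jump inequality in the form given in \cite{MSZ3,Sl}. As $p\to1$, our lower bound concerns only the stronger form \eqref{jump}.
\item We do not claim that the factor $(r/(r-2))^{1/r}$ in \eqref{var} is optimal, and we have not tracked the dependence on $k$, $\deg\calP$ or $\Omega$.
\end{enumerate}

\end{document}
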